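# Failure of the relation between maximum cut and bisection width in random regular graphs with sparse boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zdeborová and Boettcher conjectured that the maximum cut and the bisection width of a random $r$-regular graph on $N$ vertices add up to the number of edges, up to $o(N)$. We prove that in every degree $r\ge3$, odd or even, this relation fails under an arbitrarily sparse boundary condition of zero magnetization. If $\varepsilon N$ vertices are assigned in advance, half to each side, and $\varepsilon>0$ is small, the sum falls short by at least $c_r\varepsilon^2N$. We also locate, within a bounded factor, the ferromagnetic bias at which the zero-magnetization ground state energy starts to depend on that bias. For $\varepsilon=0$ we obtain one of the two conjectured inequalities, and part of the conjectured independence of the bias. The reverse inequality at $\varepsilon=0$ is not decided here.

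## 1. Introduction

A cut of a graph is a division of its vertices into two groups, and its size is the number of edges between the groups. Let $|MC|$ be the largest size of a cut. Let $|BW|$, the bisection width, be the smallest size of a cut into equal groups. On a general graph neither number determines the other.

For a random $r$-regular graph with $N$ vertices and edge set $E$, Zdeborová and Boettcher [1] conjectured that

$$|MC|+|BW|=|E|+o(N). \tag{1}$$

They argued from the cavity method. On a tree, a gauge transformation turns a ferromagnet into an antiferromagnet, and it preserves the property that the boundary has zero magnetization.

In this note we impose a boundary condition of zero magnetization explicitly. Let $N$ be even. Fix disjoint sets $T_+$ and $T_-$ of $\varepsilon N/2$ vertices each, independently of the graph, and call these vertices *pinned*. Define $|MC|_\varepsilon$ and $|BW|_\varepsilon$ as above, using only cuts that put $T_+$ in the first group and $T_-$ in the second. All degrees remain equal to $r$, and neither group is favored. Put

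$$\lambda_3=\frac{31}{30},\qquad \lambda_r=\frac{r-1}{2^{r-2}}\binom{r-2}{\lfloor (r-2)/2\rfloor}\quad(r\ge4).$$

The sequence is nondecreasing, with $\lambda_4=\lambda_5=3/2$ and $\lambda_r\sim\sqrt{2r/\pi}$. In particular $\lambda_r>1$ for every $r\geq 3$.

**Theorem 1.** *For every $r\ge3$ there is $\varepsilon_0>0$ such that, uniformly in $0\le\varepsilon\le\varepsilon_0$, with probability tending to one,*

$$|MC|_\varepsilon+|BW|_\varepsilon\le |E|-\frac{r(\lambda_r-1)}{40}\,\varepsilon^2N+\sqrt N\log N. \tag{2}$$

Thus the analogue of (1) is false in every degree, for every small fixed $\varepsilon>0$. At $\varepsilon=0$, (2) gives the inequality "$\le$" in (1). Section 5 explains why the proof does not make this last inequality strict.

## 2. Statistical physics formulation

Give each vertex a spin $S_i=\pm1$ and each edge a sign $J_{ij}=\pm1$, and write

$$W(S)=-\mathcal H(S)=\sum_{(ij)\in E}J_{ij}S_iS_j .$$

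An edge is *violated* if $J_{ij}S_iS_j=-1$, and a ground state is a maximizer of $W$. Let $\tau_i=\pm1$ on $T_\pm$. Let $\Omega$ be the set of configurations with $S_i=\tau_i$ at the pinned vertices, and let $\Omega_0\subset\Omega$ consist of those with $\sum_iS_i=0$. Then

$$|BW|_\varepsilon=\tfrac12\Big(|E|-\max_{\Omega_0}W\Big)\ \text{ for }J\equiv1,\qquad |MC|_\varepsilon=\tfrac12\Big(|E|+\max_{\Omega}W\Big)\ \text{ for }J\equiv-1. \tag{3}$$

Now let the signs be independent, each negative with probability $\rho$. Call their mean $\theta=1-2\rho$ the *bias*. Let $E_{\rm GS}(\rho)=-\mathbb E\max_{\Omega_0}W$ be the mean ground state energy at zero magnetization. The general form of the conjecture in [1] says that, for $\varepsilon=0$, this energy is independent of $\rho$ up to $o(N)$.

**Theorem 2.** *Let $r\ge3$.*

*(a) If $0\le\theta\le1/\sqrt{r-1}$ and $0\le\varepsilon\le\varepsilon_0$, then*
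$$E_{\rm GS}(\rho)=E_{\rm GS}(1/2)+O\big(\sqrt{N\log N}\big).$$

*(b) If $\theta>1/\lambda_r$, there are $c,\varepsilon_1>0$ such that for $0\le\varepsilon\le\varepsilon_1$,*
$$E_{\rm GS}(\rho)\le E_{\rm GS}(1/2)-c\,\varepsilon^2N+O(\sqrt N).$$

For $r=4$ the two thresholds are $1/\sqrt3$ and $2/3$. Their ratio tends to $\sqrt{\pi/2}$ as $r\to\infty$.

## 3. Previous results

Dembo, Montanari and Sen [2] proved (1) up to an error $o(\sqrt r)N$ for large $r$. Gheissari, Perkins and Yap [3], using results of [4], proved its finite-temperature version up to the reconstruction threshold, where the model is replica symmetric. We know of no published proof or disproof of (1) for any fixed $r\ge3$.

Csóka, Fekete, Nagy and Szemerédi [5] argue heuristically that optimal bisections are asymmetric, and Csóka conjectures there that the sum in (1) is smaller than $|E|$. Theorem 1 proves this prediction for the pinned problem. Our construction, which favors one side and then restores balance at no cost, is in the spirit of that heuristic.

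The interpolation method [6–8] gives the existence of the limiting maximum cut density. Huang [9] extended it to maximum bisection and to signed graphs with $\rho\ge1/2$. Aronow and Lopatto [10] showed that maximum cut and maximum bisection agree asymptotically. Lemma 1 below uses the partition of the vertices by ground states that appears in these works, in the signed form of [9]. Theorem 2(a) uses the second-moment computation familiar from block models [11].

The new step is to trade the ferromagnetic bias for a field carried by the boundary edges, and to prove that the trade is profitable in every degree. This requires no knowledge of the ground state energy or of the pattern of replica symmetry breaking.

## 4. Theoretical arguments

The proof has three steps.

1. We remove the bias from the bulk and put it on the edges leading to pinned vertices. This has a price of order $\varepsilon^2N$.
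2. In the resulting spin glass, the constraint of zero magnetization is free.
3. Two biased boundary edges that meet at a vertex produce a gain, and the total gain exceeds the price.

### 4.1. Setting

We use the configuration model, a uniform perfect matching of the $rN$ half-edges. Throughout, $N$ is large, $\varepsilon\le1/40$, and $C$ denotes constants depending only on $r$.

Let $\kappa$ be a symmetric function on pairs of half-edges, with values in $[-1,1]$. Given the matching, take independent signs with mean $\kappa(a,a')$ on the edge $\{a,a'\}$. For a fixed nonempty set $\Lambda$ of configurations, put

$$F_\Lambda(\kappa)=\mathbb E\max_{S\in\Lambda}W(S).$$

Switching two edges or resampling one sign changes the maximum by at most 4. Exposing the edges and signs in turn, the Azuma–Hoeffding inequality gives

$$\mathbb P\Big(\big|\max_\Lambda W-F_\Lambda(\kappa)\big|\ge x\Big)\le2e^{-x^2/(CN)}. \tag{4}$$

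The graph is simple with probability bounded away from zero, and it is then uniform [12]. By (4), it suffices to estimate means in the configuration model.

Call an edge *inner* if neither end is pinned. For $0\le b\le1$, let $\kappa_b$ equal $b\tau_j$ on an edge from an unpinned vertex to a pinned vertex $j$, and zero on all other edges. Thus $\kappa_0=0$ is the symmetric spin glass.

### 4.2. Moving the bias to the boundary

**Lemma 1.** *If $\kappa(a,a')-\kappa'(a,a')=g(a)g(a')$ with $|g|\le2$, then $F_\Lambda(\kappa)\ge F_\Lambda(\kappa')-C\sqrt N$.*

*Proof.* Order the edges at random and delete the last $R=\lceil\sqrt N\rceil$. This changes each maximum by at most $R$. In the truncated model, interpolate along $\kappa'+s(\kappa-\kappa')$, $0\le s\le1$. By exchangeability, the derivative of the mean in $s$ is

$$(|E|-R)\,\mathbb E\big[g(a)g(a')K(a,a')\big],\qquad K=\tfrac12(M_+-M_-).$$

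Here $\{a,a'\}$ is the last retained edge, and $M_\pm$ is the maximum when its sign is $\pm1$.

Condition on the other retained edges and their signs, and let $\mathcal G$ be the set of maximizers in $\Lambda$ for these edges. Let $i,j$ be the vertices of $a,a'$. All values of $W$ have the same parity. Adding an edge therefore raises the maximum by 1 if some member of $\mathcal G$ satisfies it, and lowers it by 1 otherwise. Hence $K=S_iS_j$ if this product is constant on $\mathcal G$, and $K=0$ if it is not.

Constancy of $S_iS_j$ on $\mathcal G$ is an equivalence relation on vertices. Fix $S^*\in\mathcal G$. Summing over the $2R+2$ unmatched half-edges, with $i(a)$ the vertex of $a$, we get

$$\sum_{a,a'}g(a)g(a')K(a,a')=\sum_{\text{classes }Q}\Big(\sum_{a:\,i(a)\in Q}g(a)S^*_{i(a)}\Big)^2\ge0 .$$

The diagonal terms contribute at most $4(2R+2)$. The pair $\{a,a'\}$ is uniform among pairs of distinct unmatched half-edges, so the conditional mean of $g(a)g(a')K$ is at least $-4/(2R+1)$. The derivative is therefore at least $-C\sqrt N$. ∎

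Fix $0<\theta\le1$ and put $b=\theta/3$. Apply Lemma 1 with $\kappa\equiv\theta$ and

$$g(a)=\begin{cases}\sqrt\theta & \text{at an unpinned vertex},\\ \sqrt\theta\,(1-\tau_j/3) & \text{at a pinned vertex } j.\end{cases}$$

Then $\kappa'=\theta-g(a)g(a')$ agrees with $\kappa_b$, except on edges joining two pinned vertices $i,j$. There it equals $\theta(\tau_i+\tau_j)/3-\theta\tau_i\tau_j/9$, which lies in $[-1,1]$.

Such an edge contributes to $W$ a term independent of $S\in\Omega$, with mean $\theta(\tau_i+\tau_j)/3-\theta/9$. The first part sums to zero over all pairs of pinned half-edges, because $|T_+|=|T_-|$. The expected number of these edges is $\binom{r\varepsilon N}{2}/(rN-1)\le r\varepsilon^2N/2$. Since $\theta/9=b^2/\theta$,

$$F_{\Omega_0}(\theta)\ge F_{\Omega_0}(\kappa_b)-\frac r2\,\frac{b^2}{\theta}\,\varepsilon^2N-C\sqrt N. \tag{5}$$

### 4.3. Restoring zero magnetization

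We need two elementary facts.

**Frustration.** Even after a bounded number of vertices and edges is removed, at least $r(1/2-\varepsilon)N-O(1)\ge1.4N$ edges are inner. Under $\kappa_b$ their signs are independent and uniform.

Take $M=\lceil1.4N\rceil$ of these edges. A fixed configuration violates at most $M/28$ of them with probability at most $2^{-M(1-h_2(1/28))}$, where $h_2$ is the binary entropy. Since $h_2(1/28)<0.23$, a union bound gives

$$\mathbb P\big(\text{every configuration violates at least }N/20\text{ inner edges}\big)\ge1-2^{-N/20}. \tag{6}$$

**Splitting off a vertex.** Let $v$ be an unpinned vertex of even degree with no loop. Group its half-edges in pairs. Delete $v$, and replace each resulting path of two edges by one *marked* edge carrying the product of the two signs. Call the new graph $G^-$.

If the original matching is uniform, so is the new one, and the marked edges form a uniform tuple of distinct edges of $G^-$. When all marked edges are inner, the signs of $G^-$ again have law $\kappa_b$.

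A path contains at least as many violated edges as the marked edge replacing it. If the marked edge is violated, the path contains exactly one violated edge, whatever the value of $S_v$. Consequently:

$(*)$ *If a ground state of $G^-$ violates all marked edges, then both its extensions to $v$ are ground states of $G$. In that case every ground state of $G$ restricts to a ground state of $G^-$.*

**Lemma 2.** *There is $\varepsilon_0>0$, depending only on $r$, such that for $\varepsilon\le\varepsilon_0$ and $0\le b\le1$,*

$$F_{\Omega_0}(\kappa_b)\ge F_\Omega(\kappa_b)-C\sqrt N .$$

*Proof.* Choose $S$ uniformly among the ground states in $\Omega$. Let $D$ be the set of vertices that are neither pinned nor adjacent to a pinned vertex. For even $r$, a *switch* is a vertex of $D$ whose flip leaves $W(S)$ unchanged. For odd $r$, a switch is an edge with two distinct ends in $D$ whose simultaneous flip leaves $W(S)$ unchanged.

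*Switches are numerous.* Let $r$ be even and fix an unpinned vertex $v$. With probability $1-O(1/N)$ it has no loop, and we split it off. Suppose the marked edges are inner, and a fraction $\pi>0$ of the ground states of $G^-$ violate all of them. By $(*)$, the graph $G$ has at most twice as many ground states as $G^-$, and $v$ is a switch in a fraction at least $\pi$ of them. Average over the marked edges and use (6). The probability that $v$ is a switch is at least $(10r)^{-r/2}-O(1/N)$.

Let $r$ be odd. Condition on a given pair of half-edges, at distinct unpinned vertices $v,w$, being matched. With probability $1-O(1/N)$ their other half-edges lead to other vertices. Delete the edge $vw$ and split off both vertices, creating $r-1$ marked edges.

Suppose a ground state of $G^-$ violates all marked edges. Its two extensions that satisfy $vw$ are ground states of $G$, and they differ by flipping both $v$ and $w$. Moreover, every ground state of $G$ then satisfies $vw$ and restricts to a ground state of $G^-$. The same count shows that $vw$ is a switch with probability at least $(10r)^{-(r-1)}-O(1/N)$.

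In both cases the expected number of switches is at least $2fN$, for some $f=f(r)>0$. There are at most $rN$ switches, so with probability at least $f/r$ there are at least $fN$. On this event, select greedily $f'N$ pairwise disjoint and nonadjacent switches, where $f'=f'(r)>0$. Any subset of them can be flipped without changing $W$.

*Both signs occur.* Take independent uniform signs $\xi_i$ for $i\in D$, and put $\xi_i=1$ elsewhere. Apply the gauge transformation

$$S_i\to\xi_iS_i,\qquad J_{ij}\to\xi_iJ_{ij}\xi_j .$$

Only inner edges are affected. The transformation therefore preserves the joint law of the graph, the signs and $S$, and it preserves the switches. Afterwards the spins on $D$ are independent and uniform, given the graph and the selected switches.

Hence, with conditional probability $1-o(1)$, at least $f'N/5$ selected switches have all their spins positive, at least $f'N/5$ have all their spins negative, and

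$$\Big|\sum_iS_i\Big|\le N^{2/3}+(r+1)\varepsilon N .$$

For $\varepsilon_0$ small, the right side is below $f'N/5$. Flipping switches of the majority sign then brings the magnetization within 2 of zero at no cost. At most one further flip, costing at most $2r$, makes it zero.

Thus $\max_\Omega W-\max_{\Omega_0}W\le2r$ with probability bounded away from zero. By (4), the two means differ by at most $C\sqrt N$. ∎

### 4.4. The gain from the boundary field

We use Kleitman's diameter theorem [13]. A subset of $\{\pm1\}^n$ of Hamming diameter at most $\ell<n$ has size at most $\sum_{i\le s}\binom ni$ if $\ell=2s$, and at most $2\sum_{i\le s}\binom{n-1}i$ if $\ell=2s+1$.

Put $\delta_j=2^{-j}\binom j{\lfloor j/2\rfloor}$. This sequence is nonincreasing, and $\lambda_r=(r-1)\delta_{r-2}$ for $r\ge4$.

**Lemma 3.** *Let $u:\{\pm1\}^j\to\mathbb Z$ satisfy $u(-x)=-u(x)$, and suppose that changing one coordinate changes $u$ by at most 2. Then, for uniform $x$, $\mathbb P(u(x)\in\{0,1\})\ge\delta_j$.*

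*Proof.* The case $j=0$ is trivial. Let $B_1=\{u\ge1\}$ and $B_2=\{u\ge2\}$. Since $u$ is odd, the probability in question is $1-2^{-j}(|B_1|+|B_2|)$.

Two points of $B_1$ cannot be antipodal, so their distance is at most $j-1$. If $x\in B_2$ and $y\in B_1$, then $u(x)-u(-y)\ge3$. Thus $x$ and $-y$ are at distance at least 2, and $x$ and $y$ are at distance at most $j-2$.

It follows that $(B_1\times\{1\})\cup(B_2\times\{-1\})$ has diameter at most $j-1$ in $\{\pm1\}^{j+1}$. For either parity of $j$, Kleitman's bound equals $2^j-\binom j{\lfloor j/2\rfloor}$. ∎

**Lemma 4.** *For $0\le b\le1$,*

$$F_\Omega(\kappa_b)\ge F_\Omega(0)+\frac r2\,\lambda_r(1-C\varepsilon)\,b^2\varepsilon^2N-C .$$

*Proof.* An unpinned vertex $v$ with $m_v$ edges to pinned vertices feels a field $h_v$, which is a sum of $m_v$ independent signs of mean $b$. Let $A_\pm$ be the maximum of $W-h_vS_v$ over $S\in\Omega$ with $S_v=\pm1$. Put $u=(A_+-A_-)/2$, an integer by parity. Then

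$$\max_\Omega W=\tfrac12(A_++A_-)+|u+h_v| .$$

Let $x\in\{\pm1\}^j$, with $j\le r-m_v$, list the signs of the inner edges at $v$ other than loops. Condition on the graph and on all signs except $x$ and those defining $h_v$. Flipping $S_v$ together with $x$ shows that $A_-(x)=A_+(-x)$. So $u$ is odd in $x$. Changing one coordinate of $x$ changes each of $A_\pm$, and hence $u$, by at most 2.

The function $\varphi(h)=\mathbb E_x|u+h|$ is even and convex. Therefore

$$\psi(h)=\tfrac12\big[\varphi(h+1)-\varphi(h-1)\big]$$

is odd, and nonnegative for $h\ge0$. The contribution of $v$ to $\frac{d}{db}F_\Omega(\kappa_b)$ is the mean of $m_v\,\psi(h')$, where $h'$ is a sum of $m_v-1$ signs of mean $b$. This is nonnegative, because $\mathbb P(h'=s)\ge\mathbb P(h'=-s)$ for $s>0$.

When $m_v=2$, the conditional contribution equals

$$b\,[\varphi(2)-\varphi(0)]=b\,\mathbb E_x(2-|u|)_+=2b\,\mathbb P_x(u\in\{0,1\}).$$

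We claim that, at every value of $b$,

$$\mathbb P\big(u\in\{0,1\}\mid m_v=2\big)\ge\frac{\lambda_r}{r-1}-O(1/N). \tag{7}$$

For $r\ge4$ this follows from Lemma 3.

For $r=3$ we have $j=1$ and $|u|\le1$. Hence

$$\mathbb P(u\in\{0,1\})=\tfrac12+\tfrac12\mathbb P(u=0).$$

Condition on the three edges at $v$, and let $w$ be its unpinned neighbor. If $S_w$ takes both values among the ground states of $G-v$, then $A_+=A_-$ and $u=0$.

In $G-v$ the vertex $w$ has degree 2, and the remaining matching is uniform. With probability $1-O(1/N)$ we can split $w$ off, obtaining one uniformly chosen marked edge among at most $3N/2$ edges. By (6), this edge is inner and is violated by some ground state with probability at least $1/30-O(1/N)$. By $(*)$, both values of $S_w$ then occur. The probability in (7) is therefore at least $31/60-O(1/N)$, as claimed.

Finally, exposing the half-edges at $v$ one at a time gives

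$$\mathbb P(m_v=2)\ge\binom r2\,\varepsilon\,(\varepsilon-1/N)(1-C\varepsilon).$$

Sum over the $(1-\varepsilon)N$ unpinned vertices, use (7), and integrate the bias from $0$ to $b$. ∎

### 4.5. Proofs of the theorems

Combining (5) with Lemmas 2 and 4 gives, for $0<\theta\le1$ and $\varepsilon\le\varepsilon_0$,

$$F_{\Omega_0}(\theta)\ge F_\Omega(0)+\frac{r\theta^2}{18}\Big[\lambda_r(1-C\varepsilon)-\frac1\theta\Big]\varepsilon^2N-C\sqrt N. \tag{8}$$

*Proof of Theorem 1.* Lemma 1 with $g\equiv1$ gives $F_\Omega(-1)\le F_\Omega(0)+C\sqrt N$. By (3), and (8) with $\theta=1$,

$$\begin{aligned}\mathbb E\big(|E|-|MC|_\varepsilon-|BW|_\varepsilon\big)&=\tfrac12\big[F_{\Omega_0}(1)-F_\Omega(-1)\big]\\ &\ge\frac r{36}\big[\lambda_r(1-C\varepsilon)-1\big]\varepsilon^2N-C\sqrt N .\end{aligned}$$

After decreasing $\varepsilon_0$, the coefficient of $\varepsilon^2N$ is at least $r(\lambda_r-1)/40$. Now apply (4). ∎

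*Proof of Theorem 2.* Part (b) follows from (8), since $F_\Omega(0)\ge F_{\Omega_0}(0)$ and the bracket is positive for small $\varepsilon$.

For (a), Lemma 1 with $g\equiv\sqrt\theta$ gives $F_{\Omega_0}(\theta)\ge F_{\Omega_0}(0)-C\sqrt N$. We also have $F_{\Omega_0}(\theta)\le F_\Omega(\theta)$, and Lemma 2 gives $F_\Omega(0)\le F_{\Omega_0}(0)+C\sqrt N$. It remains to prove

$$F_\Omega(\theta)\le F_\Omega(0)+C\sqrt{N\log N}. \tag{9}$$

Replace the pinned values by independent uniform signs. Changing one pinned value changes the maximum by at most $2r$, so by symmetry each mean changes by at most $C\sqrt N$.

Next apply a uniform gauge transformation $\xi$ at all vertices, pinned ones included. The maximum is unchanged, and the new pinned values are uniform and independent of the new signs. Given the graph, the new signs have density

$$L(J)=\mathbb E_\xi\prod_{(ij)\in E}(1+\theta J_{ij}\xi_i\xi_j)$$

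with respect to the uniform law. Write $\mathbb E_0$ for the mean under that law. Expanding the product,

$$\mathbb E_0L^2=\sum_{Y}\theta^{2|Y|}\le\exp\Big(\sum_{\text{cycles }\gamma}\theta^{2|\gamma|}\Big).$$

The first sum runs over edge sets $Y$ with all degrees even, each of which is an edge-disjoint union of cycles. The expected number of cycles of length $\ell\le N$ is

$$\frac{(r-1)^\ell}{2\ell}\prod_{i=0}^{\ell-1}\frac{r(N-i)}{rN-1-2i}\le\frac{(r-1)^\ell}{\ell}.$$

The relative entropy $I=\mathbb E_0[L\log L]$ is at most $\log\mathbb E_0L^2$. Since $(r-1)\theta^2\le1$, its mean over the graph is at most $1+\log N$.

Each sign changes $X=\max_\Omega W$ by at most 2, so $\log\mathbb E_0e^{z(X-\mathbb E_0X)}\le z^2|E|/2$ for $z>0$. The entropy inequality gives

$$z\big(\mathbb E_0[LX]-\mathbb E_0X\big)\le I+z^2|E|/2 .$$

Optimizing over $z$ bounds the difference of means by $\sqrt{2|E|I}$. Averaging over the graph and the pinned values proves (9). ∎

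## 5. Possible generalizations

The failure persists at low positive temperature. The quantity $\beta^{-1}\log\sum_{S\in\Lambda}e^{\beta W(S)}$ lies between $\max_\Lambda W$ and $\max_\Lambda W+N\log 2/\beta$. Hence, for fixed small $\varepsilon>0$, the free energies of the pinned zero-magnetization ferromagnet and the pinned antiferromagnet differ by order $N$ whenever $\beta>C\varepsilon^{-2}$.

The natural next step is to remove the pinned vertices. Lemmas 1–3 do not need them. They are needed in (5), where their edges carry the field that replaces the ferromagnetic bias.

Continuity in $\varepsilon$ does not remove them. Pinning can change each cut problem by order $\varepsilon N$, while the gap in (2) has order $\varepsilon^2N$. If the asymptotic value of $(|E|-|MC|_\varepsilon-|BW|_\varepsilon)/N$ were known to be nonincreasing in $\varepsilon$, Theorem 1 would disprove (1) in every degree. We have no proof of such monotonicity.

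## 6. Conclusion

In every degree $r\ge3$, pinning an arbitrarily small positive fraction of the vertices, half to each side, makes the bisection width smaller than the number of edges outside a maximum cut by a linear amount. Under this boundary condition, the zero-magnetization ground state energy is independent of the bias for $0\le\theta\le1/\sqrt{r-1}$. It is strictly lower once $\theta>1/\lambda_r$. The relation (1), if it holds in some degree, therefore does not survive even the sparsest symmetric boundary condition of positive density.
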